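# The final singularity of scalar collisions and collapse in Einstein-Gauss-Bonnet gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine analytically how a self-gravitating massless scalar field ends in Einstein-Gauss-Bonnet (GB) gravity with positive coupling, in every dimension $n\ge5$. We treat two models with smooth data of arbitrary size: (i) colliding pulses in plane symmetry, and (ii) the future of a trapped surface in spherical or plane symmetry. Both always end on a spacelike curvature singularity. Each of its points is either isotropic, with all Kasner exponents equal to $2/(n-1)$, or has the exponents of the vacuum black hole. For generic data the isotropic points are open and dense, and for pulses of one sign they fill the whole singularity. At these points the Kretschmann scalar behaves as $16(n^2-4n+5)(n-1)^{-3}\tau^{-4}$, where $\tau$ is the remaining proper time, whatever the amplitude and the coupling. For collisions we also prove that a positive coupling delays the singularity, and we find the sharp bound on the delay. Most of the results extend to Lovelock gravity.

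## I. INTRODUCTION

Higher-curvature terms are expected to matter most near singularities. The GB term and its Lovelock generalizations [1] keep the field equations of second order, so their effect can be studied as a nonlinear initial-value problem.

Our first model is the collision of plane scalar pulses. In general relativity (GR), colliding plane waves focus each other and typically produce a singularity [2–4]. Shinkai and Torii [5] evolved scalar pulses numerically in Einstein-GB gravity. They reported that large pulses make the curvature grow, that small pulses cross and leave an almost flat region, and that a positive coupling $\alpha_{\rm GB}$ postpones the growth. Their evidence comes from a few Gaussian profiles, and it does not reach the singularity itself.

Our second model is the interior of a black hole. In GR, Christodoulou [6] proved that spherical scalar collapse produces a spacelike singularity in the trapped region. Its blow-up rates were studied by An and Zhang [7] and by Li [8], and the plane-symmetric case by Rendall [9]. The Kasner exponents in GR depend on the data and vary along the singularity.

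With higher-curvature terms, the descriptions of the singularity known to us assume spatial homogeneity. Kirnos *et al.* [10] found numerically that sufficiently stiff fluids isotropize GB cosmologies. The vacuum exponents are discussed by Bueno, Cano and Hennigar [11]. Cáceres *et al.* [12] added a scalar field and found isotropic exponents from a power-law ansatz and numerical integration; see also Ref. [13]. The values of the exponents below are therefore known. Suryaatmadja [14] recently proved results on continuation, horizon formation and hyperbolicity in spherical Einstein-GB collapse.

In this article we prove that the isotropic behavior is the generic outcome of large inhomogeneous data in both models, and we classify every singular point in Einstein-GB gravity. We also turn the delay seen in Ref. [5] into a sharp inequality, and show that there is no amplitude threshold. The use of a monotone mass and of a nearly harmonic power of the area radius follows Refs. [6,9]. The open-and-dense form of the result is modeled on Ringström's work on Gowdy space-times [15].

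Section II contains the field equations. Section III analyzes the singularity in both models. Section IV compares collisions at different couplings, and Sec. V is a summary.

## II. FIELD EQUATIONS AND ANALYTIC TECHNIQUE

### A. Action

The Lagrangian is $\frac12(\mathcal R+\alpha_{\rm GB}\mathcal L_{\rm GB})-\frac12(\nabla\psi)^2$. We put $d=n-2$ and take

$$g=-2e^{-f(u,v)}\,\mathrm du\,\mathrm dv+r(u,v)^2\gamma ,$$

where $\gamma$ is a $d$-dimensional metric of constant curvature $k=0$ or $1$. Define

$$W=2e^fr_ur_v,\qquad \chi=\frac{k+W}{r^2}.$$

The theory enters only through the polynomial $P(\chi)=\chi+\tilde\alpha\chi^2$, where $\tilde\alpha=(n-3)(n-4)\alpha_{\rm GB}$. Lovelock gravity of order $N$ has a polynomial $P=\chi+\cdots$ of degree $N$ [16,17].

Except in Secs. IV A and IV C, we assume that $P$ has nonnegative coefficients and that $2\le N\le(n-1)/2$. Einstein-GB gravity with $\alpha_{\rm GB}>0$ is the case $N=2$. We write

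$$A=P',\qquad \sigma=\frac{(n-1)P}{\chi P'},\qquad \eta=\frac{\chi P''}{P'},\qquad \beta=\frac{n-1}{N}-1 .$$

Then $1\le\beta<d/2$ and $d-\beta=(N-1)(\beta+1)$. For $\chi>0$ we have $\beta+1<\sigma<n-1$. As $\chi\to\infty$, $\sigma=\beta+1+O(1/\chi)$ and $\eta=N-1+O(1/\chi)$.

### B. Dual-null formulation

The components of the gravitational equation along the $(u,v)$ plane are [16,17]

$$-\frac{dA}{r}\left(\nabla_a\nabla_br-g_{ab}\nabla^c\nabla_cr\right)-\frac d2\left[(n-1)P-2\chi A\right]g_{ab}=T_{ab}.$$

They give the constraints

$$r_{uu}+f_ur_u=-\frac{r\psi_u^2}{dA},\qquad r_{vv}+f_vr_v=-\frac{r\psi_v^2}{dA},\tag{2.1}$$

and the first of the three evolution equations

$$r_{uv}=-\tfrac12e^{-f}r\chi(\sigma-2),\tag{2.2}$$

$$2r\psi_{uv}=-d\,(r_u\psi_v+r_v\psi_u),\tag{2.3}$$

$$f_{uv}=\frac{\psi_u\psi_v}{A}-\frac{2e^fP''\psi_u^2\psi_v^2}{d^2A^3}-\tfrac12e^{-f}\chi\,\Theta ,\tag{2.4}$$

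where $\Theta=(\sigma-1)(\sigma-2)+\chi\sigma\sigma'$. Equation (2.3) is the wave equation. Equation (2.4) is the compatibility condition of the others, and is derived in Sec. II D.

By Eqs. (2.2)–(2.4), the cross derivative of each constraint is affine in the two left-hand sides of Eq. (2.1), and it vanishes when both constraints hold. The constraints therefore obey a homogeneous linear system and propagate. The angular equation follows from the Bianchi identity.

The printed form of Eq. (2.2) in Ref. [5] has $k^2+2W(k+W)$ where the covariant equation gives $(k+W)^2$. This term carries a factor $n-5$.

### C. Initial data and development

On $\Sigma_+=\{v=0,\,u\ge0\}$ and $\Sigma_-=\{u=0,\,v\ge0\}$ we set $f=0$. We prescribe $r\psi_u=\pi_+(u)$ and $r\psi_v=\pi_-(v)$, where $\pi_\pm$ are smooth on $[0,\infty)$. The two models differ at the corner $u=v=0$.

- **Collision.** Here $k=0$, and $r=1$, $r_u=r_v=0$ at the corner. The origin is placed at the wave fronts, so neither $\pi_+$ nor $\pi_-$ vanishes identically near $0$.
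- **Trapped surface.** Here $k=0$ or $1$, and $r>0$, $r_u<0$, $r_v<0$ at the corner.

Equations (2.1) and (2.2) determine the radii $R_+(u)$ and $R_-(v)$ on $\Sigma_\pm$. They are concave and decreasing, so they reach zero at finite values $u_f$ and $v_f$. Let $Q=[0,u_f)\times[0,v_f)$.

The evolution equations have the form $\Phi_{uv}=F(\Phi,\Phi_u,\Phi_v)$, with $F$ smooth. Cutting off $F$ and using Picard iteration gives the standard facts:

- Solutions are unique and depend continuously on data and couplings.
- A solution exists near $\Sigma_\pm\cap Q$.
- A solution on a rectangle extends to a neighborhood of its closure if $(\Phi,\Phi_u,\Phi_v)$ stays in a compact subset of the domain of $F$.

The *development* $\mathcal D\subset Q$ is the union of the rectangles $[0,u]\times[0,v]$ that carry a smooth solution with $r>0$ and $A>0$.

We have $r_u,r_v<0$ in $\mathcal D$ for $u,v>0$. In a collision, this holds because Eq. (2.2) reads $r_{uv}=-(\sigma-2)r_ur_v/r$, which preserves the signs of $r_u$ and $r_v$. For trapped data, it holds because $r_{uv}\le0$ as long as $\chi\ge0$.

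### D. Normalized variables and Misner-Sharp mass

For $u,v>0$ we use $s=-\ln r$ as a time, and define

$$a=s_u,\quad b=s_v,\quad D_u=a^{-1}\partial_u,\quad D_v=b^{-1}\partial_v,\quad E=D_u-D_v,$$

$$X=D_u\psi,\quad Y=D_v\psi,\quad x=\frac{X}{\sqrt{dA}},\quad y=\frac{Y}{\sqrt{dA}},$$

$$\omega=\frac{W}{k+W},\qquad q=1+\frac{\sigma-2}{\omega}.$$

Thus $D_us=D_vs=1$, and $E$ is tangent to the level curves of $s$. Equations (2.1)–(2.3) give

$$s_{uv}=q\,ab,\qquad [D_u,D_v]=qE,\tag{2.5}$$

$$D_v\ln W=q-1+y^2,\qquad D_v\ln\chi=\sigma+\omega y^2,\tag{2.6}$$

$$D_vX=\tfrac d2(X+Y)-qX,\tag{2.7}$$

$$2D_vx=d\,y-(B+\eta\omega y^2)\,x,\qquad B=2q+\eta\sigma-d.\tag{2.8}$$

Each equation has a partner obtained by exchanging $(u,a,X,x)$ with $(v,b,Y,y)$, and a reference to an equation includes its partner. The generalized Misner-Sharp mass is proportional to $m=r^{n-1}P$ [16,17]. By Eq. (2.6), $m$, $W$ and $\chi$ are nondecreasing toward the future.

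To derive Eq. (2.4), write the first constraint as $f_u=a(1+x^2)-a_u/a$. Then

$$f_{uv}=ab\left[q(1+x^2)+2xD_vx-q^2-D_uq\right].$$

Insert Eqs. (2.6) and (2.8), and use $\chi\sigma'=n-1-\sigma-\eta\sigma$. The terms proportional to $x^2$ alone cancel, leaving $f_{uv}=ab\,[d\,xy-\eta\omega x^2y^2-\Theta/\omega]$. This is Eq. (2.4).

### E. Kretschmann scalar and Kasner exponents

For our metric the Kretschmann scalar is

$$\mathcal I=4(e^ff_{uv})^2+\frac{4d}{r^2}\nabla_a\nabla_br\,\nabla^a\nabla^br+2d(d-1)\chi^2 .$$

With $\rho=\omega xy$, the field equations turn it into a sum of squares:

$$\frac{\mathcal I}{\chi^2}=\left(\eta\rho^2-d\rho+\Theta\right)^2+2d\left[(\sigma-2)^2+\rho^2\right]+2d(d-1).\tag{2.9}$$

Let $H=\sqrt W/r$. The unit normal and unit tangent to the level curves of $r$ are $e_0=\frac H2(D_u+D_v)$ and $e_1=\frac H2E$. The symmetry orbits contract at the rate $H$. The direction $e_1$ contracts at the rate $H_\parallel$, which is the $e_1$ component of $[e_0,e_1]$. Equations (2.5) and (2.6) give

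$$-e_0(H^{-1})=\frac{1+q}{2}+\frac{x^2+y^2}{4},\qquad \frac{H_\parallel}{H}=\frac{1-q}{2}+\frac{x^2+y^2}{4}.\tag{2.10}$$

Let $\tau$ be the proper time remaining along an integral curve of $e_0$. The Kasner exponents are $p_\perp=\lim H\tau$ and $p_\parallel=\lim H_\parallel\tau$.

### F. Continuation

**Lemma 1.** *Let $z=(u_z,v_z)\in Q$ with $u_z,v_z>0$ and $[0,u_z)\times[0,v_z)\subset\mathcal D$. If $r$ and $A$ have positive lower bounds on this rectangle, then $z\in\mathcal D$.*

*Proof.* The function $q$ is bounded, since $\sigma$ is bounded and $W\ge W(0,0)>0$ when $k=1$. From $\partial_v\ln a=q\,s_v$ we get $a(u,0)\le a(u,v)\le Ca(u,0)$, and likewise for $b$. The linear equation (2.3) then bounds $\psi_u$ and $\psi_v$.

Choose $u_0>0$ so that the closed strip $u\le u_0$, $v\le v_z$ lies in $\mathcal D$. For $u\ge u_0$, $a$ has a positive lower bound, so $\partial_u\ln(e^f|r_u|)=\psi_u^2/(dAa)$ is bounded. Hence $f$ and $\chi$ are bounded. Equation (2.4) then bounds $f_u$ and $f_v$, and the solution extends. ∎

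## III. APPROACH TO THE SINGULARITY

This section applies to both models.

### A. Formation of the singularity

**Theorem 1.** *The future boundary of $\mathcal D$ in $Q$ is a $C^1$ spacelike curve $\mathcal S$, the graph of a decreasing bijection $(0,u_f)\to(0,v_f)$. On it $r=0$, and locally near it $\mathcal I\ge c\,r^{-2(n-1)/N}$ with $c>0$. Every future-inextendible timelike curve that enters $u,v>0$ reaches $\mathcal S$ in finite proper time.*

*Proof.* Fix $u_2<u_f$ and $v_2<v_f$. Thin strips along $\Sigma_\pm$ lie in $\mathcal D$, so it suffices to work in $\mathcal V=\mathcal D\cap([u_0,u_2]\times[v_0,v_2])$ with $u_0,v_0>0$ small. Constants below may depend on the solution and on this rectangle. Equation (2.6) gives

$$W\ge ce^{(\beta-1)s},\qquad \chi\ge ce^{(\beta+1)s}.\tag{3.1}$$

With Eq. (2.9), this is the curvature bound.

Fix an irrational $\delta\in(0,1)$, with $\delta<\beta-1$ if $\beta>1$. Then

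$$\epsilon:=q-\beta=(\sigma-\beta-1)\left(1+\frac kW\right)+(\beta-1)\frac kW,\qquad 0<\epsilon\le Ce^{-\delta s}.\tag{3.2}$$

The function $t=r^\beta$ satisfies

$$D_v\ln|t_u|=\epsilon=D_u\ln|t_v| .\tag{3.3}$$

Since $\epsilon$ is integrable in $s$, both $-t_u$ and $-t_v$ lie between positive constants. In particular $a\asymp b\asymp1/t$, where $\asymp$ means equality up to bounded positive factors. So $t$ extends to a Lipschitz function on $\bar{\mathcal V}$. By Lemma 1, the added points are exactly those with $t=0$.

By Eq. (3.3), $t_u$ and $t_v$ converge uniformly along the null rays as $s\to\infty$. They therefore extend continuously, and $\{t=0\}$ is a $C^1$ curve with negative slope $-t_u/t_v$.

Equation (3.3) also gives $t_{uv}\le0$, so $t(u,v)\le t(u,0)+t(0,v)-t(0,0)$. For fixed $u>0$, the right-hand side becomes negative before $v=v_f$. Hence every ray $u=\mathrm{const}>0$ meets $\mathcal S$, and likewise every ray $v=\mathrm{const}>0$.

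Finally, $s$ increases along a unit-speed timelike curve at a rate at least $H\ge ce^s$. This bounds the proper time. ∎

### B. Estimates for the scalar field

Choose $s_0$ larger than all values of $s$ on the past boundary of $\mathcal V$. As $s\to\infty$ we have $B\to\beta$ and $\eta\to N-1$, while $\omega$ has a positive lower bound. We may thus also assume that $B\ge\frac12$ and $\eta\omega\ge c>0$ for $s\ge s_0$. From now on $s\ge s_0$.

For $z\in\mathcal S$, let $C_z\subset\mathcal D$ be the causal past of $z$. The *past of an arc* of $\mathcal S$ is the union of the corresponding sets $C_z$.

The length of a level curve of $s$, measured by the flow parameter of $E$, is $\int a\,\mathrm du$. Since $a\asymp1/t$, this length is bounded in $C_z$. In the past of a nondegenerate arc it is at least $ce^{\beta s}$.

**Lemma 2.** *The functions $x$ and $y$ and all their derivatives with respect to $D_u,D_v$ are bounded. All such derivatives of $\epsilon$ are $O(e^{-\delta s})$.*

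*Proof.* By Eq. (2.8), $D_v|x|<0$ whenever $|x|>\sup_y d|y|/(\frac12+cy^2)$. This supremum is finite, so $x$ is bounded. The same holds for $y$.

Write Eq. (2.8) as $D_vx=F(x,y,1/\chi,k/W)$. The function $F$ is smooth, and $\partial_xF<0$. Suppose that the derivatives of $x$ and $y$ of order less than $j$ are bounded. By Eq. (2.6), the derivatives of $1/\chi$ and $k/W$ up to order $j$ are then bounded by multiples of these quantities. With Eq. (3.2), this gives the claim for $\epsilon$ up to order $j$.

A derivative of $x$ of order $j$ that contains a $D_v$ is bounded: commute $D_v$ to the right by Eq. (2.5), and use the equation. The same holds for a derivative of $y$ that contains a $D_u$. The remaining derivative of $x$ obeys

$$D_v(D_u^jx)=(\partial_xF-jq)\,D_u^jx+O(1).$$

Since $q\ge1$, it is bounded as well. The same argument bounds $D_v^jy$. ∎

Now put $\hat X=r^{d-\beta}X$ and $\hat Y=r^{d-\beta}Y$. Equation (2.7) becomes

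$$D_v\hat X=\tfrac d2(\hat Y-\hat X)-\epsilon\hat X,\qquad D_u\hat Y=\tfrac d2(\hat X-\hat Y)-\epsilon\hat Y.\tag{3.4}$$

This system has a maximum principle. In the past of a point or of an arc, let $\|w\|_s$ be the maximum of $|w_1|$ and $|w_2|$ on the level curve $s$. Suppose that $w$ solves Eq. (3.4) with $\epsilon$ replaced by a function at least $c_0$, and with a source $F$ added. Integrating along the two past-directed null rays gives

$$e^{(d/2+c_0)s}\|w\|_s\le e^{(d/2+c_0)s_0}\|w\|_{s_0}+\int_{s_0}^se^{(d/2+c_0)s'}\left(\tfrac d2\|w\|_{s'}+\|F\|_{s'}\right)\mathrm ds' .$$

Gronwall's inequality then yields

$$\|w\|_s\le e^{-c_0(s-s_0)}\|w\|_{s_0}+\int_{s_0}^se^{-c_0(s-s')}\|F\|_{s'}\,\mathrm ds' .\tag{3.5}$$

The kernels of the integral equations along the rays are nonnegative. So nonnegative data and sources give $w\ge0$.

Let $G_j=(E^j\hat X,E^j\hat Y)$. By Eq. (2.5), $D_vE=ED_v-qE$ and $D_uE=ED_u-qE$. Thus $G_j$ solves Eq. (3.4) with $\epsilon$ replaced by $\epsilon+jq\ge j\beta$. Its sources are multiples of $(E^{j-i}\epsilon)G_i$ with $i<j$. Lemma 2 and Eq. (3.5) give

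$$\|G_j\|_s\le Ce^{-j\beta s}+C\sum_{i<j}\int_{s_0}^se^{-j\beta(s-s')-\delta s'}\|G_i\|_{s'}\,\mathrm ds' .\tag{3.6}$$

In particular, every $G_j$ is bounded.

**Lemma 3.** *There is a continuous function $h$ on $\mathcal S$ such that $\hat X,\hat Y=h(z)+O(e^{-\delta s})$ in $C_z$, locally uniformly in $z$. Moreover:*

1. *If $\psi_u,\psi_v>0$ on a level curve of $s$ that joins the two null sides of $C_z$, then $h(z)>0$.*
2. *If $h(z)=0$, then $G_0=O(e^{-\beta s})$ in $C_z$.*
3. *If $h=0$ on a nondegenerate closed arc, then $G_j=O(e^{-\lambda s})$ in its past, for every $j$ and every $\lambda<d$.*

*Proof.* On the ray $u=u_z$, Eq. (3.4) and $D_v=D_u-E$ give

$$D_v(\hat X+\hat Y)=-E\hat Y-\epsilon(\hat X+\hat Y),$$

$$D_v(\hat X-\hat Y)=-d(\hat X-\hat Y)+E\hat Y-\epsilon(\hat X-\hat Y).$$

Suppose that $\epsilon G_0$ and $G_1$ are $O(e^{-\lambda s})$ with $0<\lambda<d$. Then $\hat X$ and $\hat Y$ converge along the ray to a common limit $h(z)$, at that rate. The level curves of $C_z$ have bounded length, so

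$$|\hat X-h(z)|+|\hat Y-h(z)|\le Ce^{-\lambda s}\quad\text{in }C_z.\tag{3.7}$$

By Eq. (3.6), the supposition holds with $\lambda=\delta$. The convergence is uniform, so $h$ is continuous.

(1) Let $M>0$ be the minimum of $\hat X$ and $\hat Y$ on the given curve $s=s_1$. Put $M(s)=M\exp(-\int_{s_1}^sCe^{-\delta s'}\mathrm ds')$, with $C$ from Eq. (3.2). Then $(\hat X-M(s),\hat Y-M(s))$ solves Eq. (3.4) with nonnegative data and source. Hence $h(z)\ge M(\infty)>0$.

(2) Suppose that $G_0=O(e^{-j\delta s})$ in $C_z$. Equations (3.6) and (3.7) improve the exponent to $\min\{\beta,(j+1)\delta\}$. No logarithm arises, because $\beta/\delta$ is irrational. Finitely many steps reach $\beta$.

(3) Let $\lambda_j=\liminf_{s\to\infty}(-s^{-1}\ln\|G_j\|_s)$ in the past of the arc, and let $\Lambda=\inf_j\lambda_j\ge0$. Suppose that $\Lambda<d$. By Eq. (3.6), $\lambda_j\ge\Lambda+\delta$ for all large $j$.

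For $j\ge1$ and any $L$ not exceeding the length of the level curve, the mean value theorem gives

$$\|G_j\|_s\le 2L^{-1}\|G_{j-1}\|_s+L\|G_{j+1}\|_s .$$

Taking $L=e^{\kappa s}$ with $\kappa>0$ small shows that $\lambda_{j+1}>\Lambda$ implies $\lambda_j>\Lambda$. By downward induction, $\lambda_j>\Lambda$ for all $j\ge1$. Equation (3.7) with $h=0$ then gives $\lambda_0\ge\min\{\lambda_1,\Lambda+\delta,d\}>\Lambda$.

Only finitely many $\lambda_j$ are smaller than $\Lambda+\delta$, so $\inf_j\lambda_j>\Lambda$. This is a contradiction. ∎

### C. The two types of singular points

**Theorem 2.** *Let $z\in\mathcal S$.*

*(a) If $h(z)\neq0$, then $z$ is* isotropic. *Near $z$ we have $x^2,y^2,xy=\beta+1+O(r^\delta)$, and $r^{-2}g$ extends to $\mathcal S$ as a continuous Lorentzian metric. Also*

$$p_\parallel=p_\perp=\frac N{n-1},\qquad \tau^4\mathcal I\to\frac{2(n-1)(2\beta^2+n-2)}{(\beta+1)^4}.$$

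*In Einstein-GB gravity,*

$$p_\parallel=p_\perp=\frac2{n-1},\qquad \tau^4\mathcal I\to\frac{16(n^2-4n+5)}{(n-1)^3}.\tag{3.8}$$

*(b) Suppose that $h(z)=0$, and that either $N=2$ or $h$ vanishes near $z$. Then $z$ is of* vacuum type: *$x,y\to0$ in $C_z$, and*

$$p_\perp=\frac{2N}{n-1},\qquad p_\parallel=p_\perp-1 .$$

*(c) Suppose that $\pi_\pm\ge0$ and that neither vanishes identically near $0$. Then every point of $\mathcal S$ is isotropic.*

In Einstein-GB gravity, (a) and (b) cover every singular point of every solution in the two models.

*Proof.* (a) Near $z$ we have $X\asymp\pm e^{(d-\beta)s}$ and $y/x=1+O(e^{-\delta s})$. Since $x$ is bounded, $A\ge cX^2$. As $A\asymp\chi^{N-1}$, this gives $\chi\ge ce^{2(\beta+1)s}$, and hence $\omega=1+O(e^{-\delta s})$. Equation (2.8) becomes

$$D_v(x^{-2})=-\left[d-\beta+O(e^{-\delta s})\right]x^{-2}+N-1+O(e^{-\delta s}).$$

Integrating along the rays $u=\mathrm{const}$, we find

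$$x^{-2}=\frac{N-1}{d-\beta}+O(e^{-\delta s})=\frac1{\beta+1}+O(e^{-\delta s}).$$

Equation (2.6) now gives $D_v\ln(t^2W)=O(e^{-\delta s})$. So $e^{-f}/r^2=2t_ut_v/(\beta^2t^2W)$ has a positive continuous limit on $\mathcal S$.

By Eq. (2.10), $H\tau\to1/(\beta+1)$ and $H_\parallel/H\to1$. In Eq. (2.9) we have $\rho\to\beta+1$, and the first parenthesis tends to $-2\beta$. Therefore $\mathcal I/\chi^2\to2(n-1)(2\beta^2+d)$. Since $H^2/\chi=\omega\to1$, the stated limits follow.

(b) By Eq. (3.1), $A\ge ce^{(d-\beta)s}$. If $h$ vanishes near $z$, Lemma 3(3) therefore gives $x,y\to0$.

Now let $N=2$, so that $2\beta=d-1$. Lemma 3(2) gives $|X|+|Y|\le Ce^s$ in $C_z$. Since $A\ge2\tilde\alpha We^{2s}$, we obtain

$$x^2+y^2\le C/W .$$

The function $W$ is monotone, and the level curves of $C_z$ shrink to $z$. So $W$ tends uniformly to its supremum over $C_z$. If this supremum is infinite, we are done. By Eq. (3.1), this is always the case for $n\ge6$.

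If the supremum is finite, we use $D_u\ln W\ge x^2$. The integral of $x^2$ along a past-directed $D_u$ ray of unit length then tends to zero as its future end approaches $z$. Since $D_ux$ is bounded, $x\to0$. Likewise $y\to0$. The exponents follow from Eq. (2.10) and $q\to\beta$.

(c) Equation (2.3) can be written as

$$\partial_v(r^{d/2}\psi_u)=\tfrac d2\,a\,r^{d/2}\psi_v,\qquad \partial_u(r^{d/2}\psi_v)=\tfrac d2\,b\,r^{d/2}\psi_u .\tag{3.9}$$

Its coefficients are nonnegative, so $\psi_u,\psi_v\ge0$ and $r^{d/2}\psi_u\ge R_+^{d/2}\psi_u(u,0)$. Integrating the second equation gives $\psi_v>0$ for $u,v>0$. Likewise $\psi_u>0$. Now apply Lemma 3(1). ∎

Points of vacuum type do occur. In a collision with $\pi_-=-\pi_+$, symmetry gives $X=-Y$ on $u=v$. So $h$ vanishes at the end of that line.

### D. Generic data

We label the points of $\mathcal S$ by $u$. The next lemma says that the vanishing of $h$ on an interval determines the incoming pulse.

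**Lemma 4.** *Consider two solutions with the same corner values, the same $\pi_-$, and the same $\pi_+$ for $u\le u_1$, where $u_1>0$. Suppose that $h=0$ on an interval $[u_1,u_1']$ with $u_1'>u_1$, for both solutions. Then the two functions $\pi_+$ also agree slightly beyond $u_1$.*

*Proof.* The solutions agree for $u\le u_1$. Let $(u_1,v_1)$ be the point of the ray $u=u_1$ at which $t=\ell$, with $\ell$ small. Its future $\mathcal T$ is a triangle of coordinate size $O(\ell)$. Constants below are independent of $\ell$.

In each solution, relabel $u$ so that $u=-t$ on $v=v_1$. We identify the two triangles by means of the coordinates $(u,s)$. In these coordinates $D_v=\partial_s$ and $E=a^{-1}\partial_u$. A tilde marks the second solution, and $\Delta$ denotes the first minus the second. Null rays and the coordinate $v$ refer to the first solution.

Let $\mu=(Wr^{d-1})^{1/2}$. By Lemma 3(3) and Eq. (2.6), both solutions have $W\asymp e^{(\beta-1)s}$. Hence $\mu\asymp A^{-1/2}\asymp e^{-(d-\beta)s/2}$. Since $d>2\beta$, Lemma 3(3) also gives

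$$\mu\,(|X|+|Y|+|EY|)\le Ct^{3/2}\tag{3.10}$$

for both solutions.

Put $\xi=\mu\,\Delta X$ and $\zeta=\mu\,\Delta Y$. Let $\mathcal N^2$ be the supremum of $\int\xi^2\,\mathrm ds$ over the rays $v=\mathrm{const}$ and of $\int\zeta^2\,\mathrm ds$ over the rays $u=\mathrm{const}$ in $\mathcal T$. It is finite by Eq. (3.10).

We first estimate the difference of the metrics. Equations (3.2) and (3.10) give

$$|\Delta q|\le Ce^{-\delta s}|\Delta\ln W|,\qquad |\Delta(y^2)|\le Ct^{3/2}|\zeta|+Ct^3|\Delta\ln W|,$$

and similarly for $\Delta(x^2)$. Integrate Eq. (2.6) from $(u_1,v_1)$ along $v=v_1$, and then along $u=\mathrm{const}$. The Cauchy-Schwarz and Gronwall inequalities give $|\Delta\ln W|\le C\mathcal N$. Since $a=\tilde a$ on $v=v_1$ and $\partial_s\ln a=q$, we obtain

$$|\Delta q|+|\tilde a/a-1|\le C\mathcal N .\tag{3.11}$$

Next, subtract the two copies of Eq. (2.7), and use $D_v\ln\mu^2=q-d+y^2$. This gives

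$$\partial_v(a\xi^2)=ab\,(d\,\xi\zeta+y^2\xi^2+2F_1\xi),$$

$$\partial_u(b\zeta^2)=ab\,(d\,\xi\zeta+x^2\zeta^2+2F_2\zeta),$$

where

$$F_1=-\mu\,\Delta q\,\tilde X,\qquad F_2=-\mu\left[\Delta q\,\tilde Y+(\tilde a/a-1)\tilde E\tilde Y\right].$$

By Eqs. (3.10) and (3.11), $|F_1|+|F_2|\le Ct^{3/2}\mathcal N$.

Subtract the two identities, so that the terms $d\,\xi\zeta$ cancel. Integrate over the part of $\mathcal T$ with $u\le u'$ and $v\ge v'$. The boundary term on $u=u_1$ vanishes, because the solutions agree there. The term on $\mathcal S$ vanishes, because $a\xi^2$ and $b\zeta^2$ are $O(t^2)$. The two remaining boundary terms have the same sign. Taking the supremum over $(u',v')$, we get

$$\mathcal N^2\le\iint_{\mathcal T}ab\left(y^2\xi^2+x^2\zeta^2+2|F_1\xi|+2|F_2\zeta|\right)\mathrm du\,\mathrm dv\le C\ell\,\mathcal N^2 .$$

For the last step, integrate the $\xi$ terms first along $v=\mathrm{const}$, where $a\,\mathrm du=\mathrm ds$. Use $by^2\le Ct^2$ and $b|F_1|\le Ct^{1/2}\mathcal N$, and then integrate over a $v$ interval of length $O(\ell)$. The $\zeta$ terms are treated symmetrically.

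For small $\ell$ we conclude that $\mathcal N=0$. Hence $r$, $\psi$ and $W$ agree on $v=v_1$. Equation (2.2) then shows that $r_v$ and $f$ agree there.

The evolution equations keep their form under $v\to-v$. Uniqueness therefore holds in the quadrant $u\ge u_1$, $v\le v_1$, and the relabeled solutions agree down to $v=0$. Both had $f=0$ there in their original labels, so these labels coincide. Thus the functions $\pi_+$ agree. ∎

**Theorem 3.** *Fix the couplings and the corner values. For all admissible $(\pi_+,\pi_-)$ outside a meager set in the $C^\infty$ topology, the isotropic points form an open and dense subset of $\mathcal S$.*

*Proof.* The admissible pairs form a dense $G_\delta$ in a Fréchet space, and hence a Baire space. Let $J\subset(0,\infty)$ be a nondegenerate closed interval with rational ends. The data with $J\subset(0,u_f)$ form an open set. Let $\mathcal B_J$ be its subset on which $h=0$ throughout $J$.

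We first show that $\mathcal B_J$ is closed in this open set. Suppose that $h(z)\neq0$, say $h(z)>0$. Then $\psi_u,\psi_v>0$ near $z$. The bounds $|t_u|\ge|t_u(u,0)|$ and $|t_v|\ge|t_v(0,v)|$ are uniform for nearby data.

For all such data, consider the past of the end point of the ray $u=u_z$. Its cross section $t=t_1$ lies within distance $Ct_1$ of the point where the ray crosses that level. Fix $t_1$ small. By continuous dependence on compact subsets of $\mathcal D$, we have $\psi_u,\psi_v>0$ on this cross section for all sufficiently close data. Lemma 3(1) gives $h(u_z)>0$ for them.

Next, $\mathcal B_J$ has empty interior. Take $u_1$ in the interior of $J$, and a smooth $\phi$ that vanishes for $u\le u_1$ and is positive for $u>u_1$. If $(\pi_+,\pi_-)\in\mathcal B_J$, Lemma 4 shows that $(\pi_++c\phi,\pi_-)\notin\mathcal B_J$ for $c\ne0$.

So $\bigcup_J\mathcal B_J$ is meager. Outside it, the open set $\{h\ne0\}$ is dense in $\mathcal S$. ∎

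## IV. COLLISION OF SCALAR PULSES

We now compare collisions in different theories. On $\Sigma_\pm$ we have $\chi=0$ and $A=1$, so

$$R_\pm''=-\frac{\pi_\pm^2}{dR_\pm}$$

for every coupling. The coordinates $u$ and $v$ are affine parameters on the wave fronts, so they have the same meaning in all the theories.

Here $q=\sigma-1$, and Eq. (2.5) gives, for every $\lambda>0$,

$$r^\lambda=R_+^\lambda+R_-^\lambda-1+\lambda\int_0^u\!\!\int_0^v(\lambda-q)\,r^\lambda ab\;\mathrm dv'\,\mathrm du' .\tag{4.1}$$

Let $\Gamma_\lambda$ be the curve $R_+(u)^\lambda+R_-(v)^\lambda=1$.

### A. Evolutions in GR

In GR we have $q=d$, so $r^d=R_+^d+R_-^d-1$. By Lemma 1, the development ends exactly on $\Gamma_d$. The curvature diverges there by Eqs. (2.6) and (2.9). This is the classical picture [2–4,9].

### B. Evolutions with positive coupling

**Theorem 4.** *The singularity $\mathcal S$ lies strictly to the future of $\Gamma_d$ and strictly to the past of $\Gamma_\beta$. In Einstein-GB gravity both bounds are sharp: as graphs over $u$, $\mathcal S$ tends pointwise to $\Gamma_d$ as $\alpha_{\rm GB}\to0$, and to $\Gamma_{(n-3)/2}$ as $\alpha_{\rm GB}\to\infty$.*

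*Proof.* For $u,v>0$ we have $\beta<q<d$. Apply Eq. (4.1) with $\lambda=d$ and with $\lambda=\beta$, and let $r\to0$. This gives

$$R_+^d+R_-^d<1<R_+^\beta+R_-^\beta\quad\text{on }\mathcal S .$$

As $\tilde\alpha\to0$, the solution converges to the GR solution on compact sets below $\Gamma_d$. The remaining interval of $v$ along a ray is at most $Ct$, where $C$ does not depend on $\tilde\alpha$, because $|t_v|\ge|t_v(0,v)|$. Hence $\mathcal S\to\Gamma_d$.

For the other limit, consider rectangles in a fixed compact part of $Q$ on which $r\ge r_0>0$. As in Lemma 1, $a$, $b$, $\psi_u$ and $\psi_v$ are bounded there independently of $\tilde\alpha$. Since $q\le d$, we have $r^da\le R_+^da(u,0)$. Equation (3.9) gives $r^{d/2}\psi_u=R_+^{d/2}\psi_u(u,0)+O(a(u,0))$. Equation (2.6), multiplied by $Aa$, now yields

$$\partial_u(\ln\chi+2\tilde\alpha\chi)\ge\frac{\psi_u^2}{d\,a}\ge\frac{\psi_u(u,0)^2}{d\,a(u,0)}-C=\partial_u\ln|R_+'|-C .$$

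Also $\chi=2e^fab$ and $a\ge a(u,0)$, so $\liminf_{u\to0}\chi/|R_+'|\ge2|R_-'(v)|$. Therefore

$$\chi\,e^{2\tilde\alpha\chi}\ge c\,|R_+'(u)R_-'(v)| ,$$

with $c$ independent of $\tilde\alpha$. As $\tilde\alpha\to\infty$, this forces $\tilde\alpha\chi\to\infty$ at each point with $u,v>0$. So $q-\beta=(n-1)/(2A)$ tends to zero pointwise and boundedly.

Now fix $z$ below $\Gamma_\beta$, and define $r_0$ by $2r_0^\beta=(R_+^\beta+R_-^\beta-1)(z)$. If $z\notin\mathcal D$, some point in the past of $z$ has $r=r_0$. At that point, Eq. (4.1) and dominated convergence give $r_0^\beta\ge2r_0^\beta-o(1)$. This is impossible for large $\tilde\alpha$. ∎

The theorem gives an explicit deadline for weak pulses. Take identical pulses, and let $\mathcal E=\int_0^{u_0}\pi_+^2\,\mathrm du>0$. Then $R_\pm(u)\le1-\mathcal E(u-u_0)/d$ for $u\ge u_0$. So the singularity on the line $u=v$ occurs at

$$u<u_0+\frac{d\,(1-2^{-1/\beta})}{\mathcal E}.$$

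The small-amplitude example of Ref. [5] has $n=5$ and $\pi_+=0.2\exp[-10(u/\sqrt2-2)^2]$. With $u_0=4$ we have $\mathcal E>0.0224$. This collision is therefore singular before $u=71$, in GR and for every positive coupling. The pulses cross at $u=2\sqrt2$, and the nearly flat region seen after the crossing is transient.

All the pulses of Ref. [5] are positive. For $\alpha_{\rm GB}>0$ and $n\ge5$, Theorem 2(c) shows that their singularity is isotropic everywhere. The limit of $\tau^4\mathcal I$ in Eq. (3.8) is $5/2$, $272/125$ and $52/27$ for $n=5,6,7$, and it decreases with $n$.

### C. Evolutions with negative coupling

**Proposition 5.** *In Einstein-GB gravity with $\alpha_{\rm GB}<0$, the development of a collision ends strictly before $\Gamma_d$, at positive $r$. As a future boundary point in $Q$ is approached from its chronological past, $A\to0$ and $\mathcal I\to\infty$.*

*Proof.* The identities of Sec. II remain valid. For $u,v>0$ we now have $n-1<\sigma\le(n-1)/A$. Thus Lemma 1 still applies, and $q>d$. Equation (4.1) gives $r^d<R_+^d+R_-^d-1$.

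The mass $m$ is positive and nondecreasing, while $P\le1/(4|\tilde\alpha|)$. So $r^{n-1}\ge4|\tilde\alpha|m$ stays away from zero, and the boundary lies strictly before $\Gamma_d$.

By Lemma 1 and the monotonicity of $\chi$, $A\to0$ at the boundary. Then $\chi\to1/(2|\tilde\alpha|)$ and $\sigma\to\infty$, so Eq. (2.9) diverges. ∎

## V. SUMMARY AND DISCUSSIONS

A positive GB coupling never removes the singularity in either model. In a collision it postpones the singularity, but never beyond a curve fixed by the incoming pulses and the dimension. A negative coupling brings the singularity forward. This proves, for all amplitudes and profiles, the ordering relative to GR that Ref. [5] inferred from simulations.

The GB term also changes the nature of the singularity. In GR the Kasner exponents retain a free function of position. In Einstein-GB gravity only two sets of exponents occur, and the isotropic set is the generic one, both in collisions and inside spherical black holes. The mechanism is visible in Eq. (2.8). Its cubic term is absent in GR, and here it drives the normalized scalar gradient to a fixed value.

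The results have three limitations.

- We have not treated the wormhole model of Ref. [5], whose ghost field destroys the monotonicity used here.
- For generic data we show that the exceptional points are nowhere dense, but not that they are isolated. For $N\ge3$, the boundary points of the set $\{h=0\}$ remain unclassified.
- The theorems concern the exact classical equations within the symmetry class. At large curvature the Einstein-GB equations can lose hyperbolicity for nonsymmetric perturbations [18], and this happens on contracting isotropic backgrounds [14]. We make no claim of stability outside the symmetry class, or of validity as an effective theory near $r=0$.
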